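\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[The characters of $q(\infty)$]{The Schur--Howe--Sergeev Duality and the Characters of $q(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorems of Edrei--Voiculescu and Vershik--Kerov for the chain of queer Lie superalgebras $q(1)\subset q(2)\subset\cdots$. We find all sequences of finite-dimensional irreducible $q(N)$-modules with integer weights, typical or not, whose normalized characters converge as $N\to\infty$, and we compute the limits. These limits are exactly the extreme characters of $q(\infty)$, and they all come from the $(q(m),q(n))$ Howe duality. We show that a character of $U(\infty)$ is a character of $q(\infty)$ if and only if it has the cancellation property of the Schur $Q$-functions. We also obtain uniform asymptotics for the branching multiplicities.

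\vspace{.3cm}

\noindent{\bf Mathematics Subject Classifications (2020)}: 17B10, 05E05, 22E66.

\vspace{.3cm}

\noindent{\bf Key words:} Lie superalgebra $q(n)$, Howe duality, Schur $Q$-functions, extreme characters.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper starts from \cite{CW}, where Cheng and Wang decomposed the symmetric algebra of $\C^{mn|mn}$ under a pair of queer Lie superalgebras $(q(m),q(n))$. On characters their duality is the identity
\begin{equation}\label{cauchy}
\prod_{i,j}\frac{1+x_iy_j}{1-x_iy_j}=\sum_\la 2^{-l(\la)}Q_\la(x)Q_\la(y)
\end{equation}
for Schur $Q$-functions. They asked how the resulting basis of the center of the enveloping algebra behaves when the rank goes to infinity, and this is now well understood \cite{N2,I,ASS}. Here we determine what happens in the same limit to the irreducible representations.

For the unitary groups the answer is classical. The extreme characters of $U(\infty)$ were listed by Voiculescu \cite{V}, and the list is complete by a theorem of Edrei \cite{E}, as observed in \cite{Bo,VK}. Vershik and Kerov \cite{VK} described the sequences of irreducible characters that approximate them; full proofs are in \cite{OO,BO}. There are versions for Jack and Macdonald polynomials \cite{OO,C}. On the finite group side of Sergeev duality, the spin characters of the infinite symmetric group were classified by Nazarov \cite{N1}. We know of no earlier theorem of this kind for a chain of Lie superalgebras.

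Two things are different for $q(n)$. Its modules are not completely reducible, so branching must be measured by composition multiplicities. Moreover, outside the polynomial and the typical cases its irreducible characters are in general not Schur $Q$-functions. They are given by the algorithms of Penkov--Serganova \cite{PS} and Brundan \cite{Br}, and there is no product formula for the dimensions by which they must be normalized.

We show that the answer is nevertheless simple. Write a highest weight of $q(N)$ as a pair of strict partitions $\la^+,\la^-$. The normalized irreducible characters converge as $N\to\infty$ if and only if the finite limits
$$u_i^\pm=\lim\la_i^\pm/N,\qquad \delta^\pm=\lim|\la^\pm|/N$$
exist. The limit is then $\prod_j\Phi^+(x_j)\Phi^-(x_j^{-1})$, where
$$\Phi^\pm(x)=e^{\gamma^\pm(x-1)}\prod_{i\ge1}\frac{1+a_i^\pm x}{1-a_i^\pm x}\cdot\frac{1-a_i^\pm}{1+a_i^\pm},\qquad u_i^\pm=\frac{2a_i^\pm}{1-(a_i^\pm)^2},$$
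and $\gamma^\pm=\delta^\pm-\sum_iu_i^\pm$ (Theorem~\ref{thmVK}). These functions are precisely the extreme characters of $q(\infty)$ (Theorem~\ref{thmEV}). Thus every character of $q(\infty)$ is an average of limits of two kernels \eqref{cauchy}, one for the natural module and one for its dual.

The proof takes the theorem for $U(\infty)$ as an input and uses no character formula other than Sergeev's for polynomial modules. For these modules the limit is identified by one cubic central element together with a majorization inequality. A general irreducible module is compared with the tensor product of a polynomial module and the dual of another. We show that its copies fill a proportion of this tensor product that stays bounded away from zero, and a rigidity lemma then transfers the limit. The necessity of the conditions rests on a bound for the part of the tensor product that survives many contractions. Characters of $q(\infty)$ are defined here through composition multiplicities, and we make no claim about unitary factor representations.

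The paper is organized as follows. Section~\ref{prelim} contains the background on $q(n)$ and $U(\infty)$. In Section~\ref{howe} we construct the limit objects from Howe duality. In Section~\ref{main} we prove the two theorems and derive some consequences.

\section{Coherent systems and the Edrei--Voiculescu theorem}\label{prelim}

A {\em signature} of length $n$ is a nonincreasing sequence $\ka\in\Z^n$. Its positive entries form a partition $\ka^+$, and the absolute values of its negative entries form a partition $\ka^-$. We put $\|\ka\|=|\ka^+|+|\ka^-|$ and write $V_n^\ka$ for the irreducible $\gl(n)$-module of highest weight $\ka$. The length of a partition $\la$ is $l(\la)$, its conjugate is $\la'$, and $\T$ is the unit circle.

The even part of $q(n)$ is $\gl(n)$ and its odd part is the adjoint module. By a {\em module} we mean a finite-dimensional supermodule on which the action of $\gl(n)$ integrates to a rational action of $GL(n)$. Modules differing by a change of parity are identified, and $\dim$ is the total dimension. The irreducible modules $U_n^\la$ are indexed by their highest weights, which form the set $\La_n$ of signatures $\la$ such that $\la^+$ and $\la^-$ are strict; see \cite{Br,CW2}. Passing to the dual module interchanges $\la^+$ and $\la^-$. If $\la$ is a strict partition, then $U_n^\la$ is called {\em polynomial}, and by Sergeev \cite{S1}
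$$\ch U_n^\la=2^{-\lfloor l(\la)/2\rfloor}Q_\la(x_1,\ldots,x_n).$$

We use the following standard facts \cite[III.8]{M}, \cite{St}. The polynomials $Q_\la(x_1,\ldots,x_n)$ with $l(\la)\le n$ are linearly independent, and the others vanish. We have
$$Q_\la=\sum_\ka g_{\la\ka}s_\ka,\qquad Q_\la(x,y)=\sum_{\mu\subset\la}Q_{\la/\mu}(x)Q_\mu(y),$$
where $g_{\la\ka}\ge0$, $g_{\la\la}=2^{l(\la)}$ is the coefficient of $x^\la$ in $Q_\la$, and $Q_{\la/\mu}$ is a nonnegative combination of $Q$-functions. If $|\la|=k$, the coefficient of $x_1\cdots x_k$ in $Q_\la$ is $2^k$ times the number of standard shifted tableaux of shape $\la$. Finally,
\begin{equation}\label{cancel}
Q_\la(t,-t,x_3,x_4,\ldots)\ \text{ does not depend on }t.
\end{equation}
We call \eqref{cancel} the {\em cancellation property}.

Let $W\ne0$ be a $q(N)$-module and $n\le N$. Define a probability measure on $\La_n$ by
$$M_n^W(\mu)=[\,W|_{q(n)}:U_n^\mu\,]\,\frac{\dim U_n^\mu}{\dim W},$$
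where the bracket is a composition multiplicity. Likewise a {\em random weight} or a {\em random $\gl(N)$-constituent} of $W$ is chosen with probability proportional to the dimension of its weight space or isotypic component. For $W=U_N^\la$ we write $K^N_n(\la,\mu)=M_n^W(\mu)$ and
$$\chi^\la(x_1,\ldots,x_n)=\frac{\ch U_N^\la(x_1,\ldots,x_n,1,\ldots,1)}{\dim U_N^\la}.$$

A {\em coherent system} is a sequence $M=(M_n)_{n\ge1}$ of probability measures on the sets $\La_n$ such that $M_NK^N_n=M_n$ for $n\le N$. Its {\em character} is the compatible family of functions
$$\chi_M=\sum_{\la\in\La_n}M_n(\la)\chi^\la\quad\text{on }\T^n,\qquad n\ge1.$$
These families are the {\em characters of $q(\infty)$}. We will see that $\chi_M$ determines $M$. Convergence of probability measures on $\La_n$ always means pointwise convergence to a probability measure, which is the same as convergence in total variation. A levelwise limit of coherent systems is coherent.

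The same definitions with $\gl(n)$ in place of $q(n)$ give the characters of $U(\infty)$. Let $\Theta$ be the set of $\theta=(\alpha^\pm,\beta^\pm,\delta^\pm)$, where $\alpha^\pm,\beta^\pm$ are nonincreasing sequences of nonnegative numbers and
$$\gamma^\pm:=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)\ge0,\qquad\beta_1^++\beta_1^-\le1.$$
We give $\Theta$ the product topology, so that the sets $\delta^++\delta^-\le C$ are compact. Put
$$\Psi_\theta(x)=e^{\gamma^+(x-1)+\gamma^-(x^{-1}-1)}\prod_i\frac{1+\beta_i^+(x-1)}{1-\alpha_i^+(x-1)}\cdot\frac{1+\beta_i^-(x^{-1}-1)}{1-\alpha_i^-(x^{-1}-1)}$$
and $\chi_\theta=\prod_j\Psi_\theta(x_j)$. A signature $\ka$ of length $N$ defines a point $\theta(\ka)\in\Theta$ by
$$N\alpha_i^\pm=\max(\ka_i^\pm-i+\tfrac12,0),\quad N\beta_i^\pm=\max((\ka^\pm)'_i-i+\tfrac12,0),\quad N\delta^\pm=|\ka^\pm|.$$
Here and below, a sequence indexed by $N$ need only be defined for infinitely many $N$.

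\begin{thm}[Edrei--Voiculescu, Vershik--Kerov]\label{classical}\
\begin{enumerate}
\item The function $\Psi_\theta$ determines $\theta$. Every character of $U(\infty)$ equals $\int\chi_\theta\,dP(\theta)$ for a unique probability measure $P$ on $\Theta$.
\item If $\theta(\ka(N))\to\theta$, then the normalized characters of $V_N^{\ka(N)}$ converge to $\chi_\theta$ on every $\T^n$.
\item Each Fourier coefficient of $\Psi_\theta$ tends to $0$ as $\delta^++\delta^-\to\infty$. If $\|\ka(N)\|/N\to\infty$, then for every $k$ the probability that a random weight $\xi$ of $V_N^{\ka(N)}$ has $\xi_1=k$ tends to $0$.
\end{enumerate}
\end{thm}

For (1) see \cite{O} and \cite[\S2]{BO}. Part (2) is contained in \cite[Theorem 1.1]{OO}. The first assertion of (3) is proved in \cite[\S2]{BO}, and the second follows from it by the Uniform Approximation Theorem of \cite[\S3]{BO}.

\section{The Howe systems}\label{howe}

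An irreducible module over $q(n)^{\oplus k}$ is isotypic over each summand, so it has a label $(\mu_1,\ldots,\mu_k)\in\La_n^k$. The outer tensor product of the $U_n^{\mu_j}$ is a direct sum of copies of the unique irreducible module with this label (cf.~\cite{CW,CW2}). Given a coherent system $M$, choose $\la$ according to $M_{kn}$, and then choose a composition factor of $U^\la_{kn}$ over $q(n)^{\oplus k}$ with probability proportional to its dimension. This gives random variables $\mu_1,\ldots,\mu_k$, each with law $M_n$. Their joint laws are compatible as $k$ varies. They are also symmetric, because the block permutation matrices lie in $GL(kn)$. We call $M$ {\em multiplicative} if $\mu_1$ and $\mu_2$ are independent for every $n$.

The next lemma is a form of the principle, due to Voiculescu and to Vershik and Kerov, that multiplicative characters are extreme.

\begin{lem}\label{rigid}
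Let $M$ and $M'$ be coherent systems with $M$ multiplicative. If there is a constant $C$ such that $M'_n\le CM_n$ for all $n$, then $M'=M$.
\end{lem}

\begin{proof}
Fix $\mu\in\La_n$, and let $Z$ be the proportion of the indices $j\le k$ with $\mu_j=\mu$. Under $M$ the $\mu_j$ are pairwise independent, so the mean of $(Z-M_n(\mu))^2$ is at most $1/k$. Under $M'$ it is therefore at most $C/k$. The mean of $Z$ under $M'$ is $M'_n(\mu)$, and $k$ is arbitrary.
\end{proof}

Coherent systems have duals $M^*$, and they have tensor products
$$(M\otimes M')_n=\sum_{\la,\mu}M_n(\la)M'_n(\mu)\,M_n^{U_n^\la\otimes U_n^\mu}.$$
These are coherent, since restriction is exact and commutes with the exact functors of duality and tensor product. For the same reason $M_n^{W\otimes W'}$ is obtained from $M_n^W$ and $M_n^{W'}$ by this formula. Both operations are continuous in total variation. Duals and tensor products of outer tensor products are computed factor by factor. Hence the class of multiplicative systems is closed under duals, tensor products and limits.

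Let $\Om_+$ be the set of pairs $\eta=(u,\delta)$ with $u_1\ge u_2\ge\cdots\ge0$ and $\sum u_i\le\delta<\infty$, with the product topology. Put $\Om=\Om_+\times\Om_+$, and identify $\Om_+$ with $\Om_+\times\{0\}$. For $\eta\in\Om_+$ define $a_i\in[0,1)$ by $u_i=2a_i/(1-a_i^2)$, and set
$$\Phi_\eta(x)=e^{(\delta-\sum u_i)(x-1)}\prod_i\frac{1+a_ix}{1-a_ix}\cdot\frac{1-a_i}{1+a_i}.$$
For $\om=(\om^+,\om^-)\in\Om$ put $\Phi_\om(x)=\Phi_{\om^+}(x)\Phi_{\om^-}(x^{-1})$. Then $\Phi_\om=\Psi_{\theta(\om)}$, where $\theta(\om)$ has the same $\delta^\pm$ as $\om$ and
\begin{equation}\label{embed}
\alpha_i^\pm=\frac{a_i^\pm}{1-a_i^\pm},\qquad\beta_i^\pm=\frac{a_i^\pm}{1+a_i^\pm}<\frac12,\qquad\alpha_i^\pm+\beta_i^\pm=u_i^\pm.
\end{equation}
The map $\om\mapsto\theta(\om)$ is a closed embedding. In particular $\Phi_\om$ determines $\om$.

\begin{prop}\label{exist}
There are multiplicative coherent systems $M^\om$, depending continuously on $\om\in\Om$, with characters $\prod_j\Phi_\om(x_j)$. For $\om\in\Om_+$ they are supported on strict partitions.
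\end{prop}

\begin{proof}
The module $S^k(\C^{n|n})$ is irreducible of highest weight $(k)$ \cite{CW}. For $0\le a<1$ give it the probability
$$a^k\dim S^k(\C^{n|n})\Big(\frac{1-a}{1+a}\Big)^n.$$
As $S(V\oplus V')=S(V)\otimes S(V')$, this defines a multiplicative coherent system $M[a]$. Call $\eta\in\Om_+$ {\em finite} if $\delta=u_1+\cdots+u_m$ for some $m$, and in that case put
$$M^\eta=M[a_1]\otimes\cdots\otimes M[a_m].$$
This system is multiplicative and has the required character. It is attached to the Howe module $S(\C^{mn|mn})$, and by the $(q(m),q(n))$-duality $M^\eta_n(\la)$ is proportional to $2^{-l(\la)}Q_\la(a_1,\ldots,a_m)Q_\la(1^n)$. This is a shifted Schur measure in the sense of \cite{TW}.

The finite points are dense in $\Om_+$. On the set $\delta\le C$, and for $x$ in a fixed disc of radius greater than $1$, we have $\Phi_\eta(x)=e^{\delta(x-1)}\prod_i(1+O(u_i^2))$ with $u_i\le C/i$. So $\Phi_\eta$ is uniformly bounded on this disc and is continuous in $\eta$. For a measure supported on strict partitions, the mass of $\la$ is a fixed linear combination of the coefficients of degree $|\la|$ of its character. Hence $M_n^\eta(\la)$ extends continuously to $\Om_+$. The law of $|\la|$ has generating function $\Phi_\eta^n$, so its tails are exponentially small, uniformly for $\delta\le C$. Therefore the extension is a probability measure and is continuous in total variation. It remains to set $M^\om=M^{\om^+}\otimes(M^{\om^-})^*$.
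\end{proof}

We call the $M^\om$ {\em Howe systems}. Their characters are singled out by the cancellation property, in the same spirit as in the classification of the spin characters of the infinite symmetric group \cite{N1}.

\begin{lem}\label{cancellation}
Let $P$ be a probability measure on $\Theta$. Then $\chi=\int\chi_\theta\,dP$ has the cancellation property if and only if $P$ is carried by $\theta(\Om)$.
\end{lem}

\begin{proof}
The product $\Phi_\om(t)\Phi_\om(-t)$ is constant, which proves sufficiency. For the converse put $X_t(\theta)=\Psi_\theta(t)\Psi_\theta(-t)-\Psi_\theta(1)\Psi_\theta(-1)$ for $t\in\T$. Then
\begin{align*}
\int|X_t|^2dP={}&\chi(t,-t,\bar t,-\bar t)-\chi(t,-t,1,-1)\\
&-\chi(1,-1,\bar t,-\bar t)+\chi(1,-1,1,-1)=0.
\end{align*}
Thus $\Psi_\theta(t)\Psi_\theta(-t)$ is constant for almost every $\theta$. The constant is not zero, since $\Psi_\theta$ is a nonzero meromorphic function on $\C^*$. Its poles are positive and different from $1$, and its zeros are negative. So the zeros are the negatives of the poles, with multiplicities.

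In particular no $\beta_i^\pm$ equals $1/2$. Each of the finitely many numerators with $\beta_i^\pm>1/2$ is a multiple of $x^{\pm1}(1+bx^{\mp1})$ with $0\le b<1$. Matching zeros with poles, we obtain $\Psi_\theta(x)=x^k\Phi_\om(x)$ for some $k\in\Z$ and $\om\in\Om$. Constancy of $\Psi_\theta(t)\Psi_\theta(-t)$ forces $k=0$, and then $\theta=\theta(\om)$.
\end{proof}

Let $F_{ij}=E_{ij}+E_{-i,-j}$, with $i,j\in\{\pm1,\ldots,\pm n\}$, be the usual spanning elements of $q(n)$. Sergeev's central element \cite{S2}
$$z_n=\frac12\sum_{i,j,k}\operatorname{sgn}(jk)\,F_{ij}F_{jk}F_{ki}$$
acts on $U_n^\la$ by the scalar (see also \cite{GN})
$$c(\la)=\sum_i\la_i^3-\Big(\sum_i\la_i\Big)^2.$$
For a $q(N)$-module $W$ and $n\le N$, the ordinary trace of $z_n$ on $W$ divided by $\dim W$ is $\sum_\mu M_n^W(\mu)c(\mu)$. Group the terms of $z_n$ according to the set $\{|i|,|j|,|k|\}$, and conjugate by permutation matrices. This gives
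\begin{equation}\label{cubic}
\sum_\mu M_n^W(\mu)c(\mu)=nt_1+\binom n2t_2+\binom n3t_3,\qquad n\le N,
\end{equation}
with $t_1,t_2,t_3$ independent of $n$. These three numbers are fixed linear combinations of the left-hand sides for $n=1,2,3$. By averaging, \eqref{cubic} holds for any coherent system $M$ for which $c$ is integrable at every level. We write $t_3(W)$ or $t_3(M)$ for the last coefficient.

\begin{lem}\label{t3}
For $\eta=(u,\delta)\in\Om_+$ we have $t_3(M^\eta)=6\sum_iu_i^3$.
\end{lem}

\begin{proof}
The number $t_3(W)$ is the normalized trace of the part of $z_3$ in which $|i|,|j|,|k|$ are distinct. Expand the action of such a monomial on $W\otimes W'$. A term involving both factors shifts the weights of $W$, so its trace is zero. Hence $t_3$ is additive for tensor products.

Under $M[a]_n$ the highest weight is $(k)$, where $k$ is a sum of $n$ independent identically distributed variables of mean $u=2a/(1-a^2)$. The mean of $k^3-k^2$ is $u^3n^3+O(n^2)$, so $t_3(M[a])=6u^3$. This proves the lemma for finite $\eta$. Both sides are continuous in $\eta$, the left one by the tail bound in the proof of Proposition~\ref{exist} and the right one because $u_i\le\delta/i$.
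\end{proof}

\section{The characters of $q(\infty)$}\label{main}

To $\la\in\La_N$ we attach the point $\om(\la)\in\Om$ with $u_i^\pm=\la_i^\pm/N$ and $\delta^\pm=|\la^\pm|/N$. Throughout this section $\la=\la(N)\in\La_N$ is a sequence of highest weights. We begin with polynomial modules. The use of central elements to identify a limit goes back to \cite{VK,OO}.

\begin{prop}\label{poly}
Suppose that the $\la$ are strict partitions and $\om(\la)\to\eta=(u,\delta)\in\Om_+$. Then $K^N_n(\la,\cdot)\to M^\eta_n$ for every $n$. If $\ka$ is the highest weight of a random $\gl(N)$-constituent of $U_N^\la$, then $\theta(\ka)\to\theta(\eta)$ in probability.
\end{prop}

\begin{proof}
Each $\ka$ is a partition of $|\la|=O(N)$. After passing to a subsequence we may therefore assume that the law of $\theta(\ka)$ converges weakly to a probability measure $P$. By Theorem~\ref{classical}(2) and Skorokhod's representation theorem, $\chi^\la\to\int\chi_\theta\,dP$ pointwise. The limit inherits the cancellation property from $Q_\la$. By Lemma~\ref{cancellation} we may regard $P$ as a measure on points $(v,\delta)\in\Om_+$. Put $M=\int M^{(v,\delta)}dP$. The Fourier coefficients of $\chi^\la$ converge to those of $\chi_M$, and all measures involved are supported on strict partitions. Hence $K^N_n(\la,\cdot)\to M_n$. It remains to show that $v=u$ almost surely.

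Let $\xi$ be a random weight of $U_N^\la$, and put $m=|\la|$. On $(\C^N)^{\otimes m}$ the operator $\xi_1(\xi_1-1)\cdots(\xi_1-k+1)$ is the sum, over ordered $k$-tuples of distinct factors, of the projections of these factors onto $e_1^{\otimes k}$. The $U(N)$-average of such a projection has norm $1/\dim S^k(\C^N)\le k!/N^k$. So the $k$-th factorial moment of $\xi_1$ is at most $k!(m/N)^k$ on each constituent, and hence on $U_N^\la$. Under $K^N_n(\la,\cdot)$ the variable $|\mu|$ has the law of $\xi_1+\cdots+\xi_n$, and $|c(\mu)|\le|\mu|^3$. Thus $c(\mu)$ is uniformly integrable for fixed $n$, and the three coefficients in \eqref{cubic} for $U_N^\la$ converge to those for $M$. Take $n=N$ in \eqref{cubic} and divide by $N^3$. With Lemma~\ref{t3} we get
\begin{equation}\label{equalcubes}
\sum_iu_i^3=\lim\frac{c(\la)}{N^3}=\frac{t_3(M)}6=\int\sum_iv_i^3\,dP.
\end{equation}

Next, the coefficient of $s_\ka(x)$ in \eqref{cauchy} is
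$$\sum_\nu s_\nu(y)s_{\ka'/\nu'}(y)=\sum_\mu2^{-l(\mu)}g_{\mu\ka}Q_\mu(y).$$
If $g_{\la\ka}\ne0$, the monomial $y^\la$ thus occurs in a product $s_\nu s_\sigma$ with $\nu\subset\ka$ and $\sigma\subset\ka'$. Consequently $\sum_{i\le k}\la_i\le\sum_{i\le k}(\ka_i+\ka_i')$ for all $k$. By \eqref{embed} we obtain in the limit
$$u_1+\cdots+u_k\le v_1+\cdots+v_k\quad\text{for all $k$, almost surely.}$$
Now
$$\sum v_i^3-\sum u_i^3=3\sum(v_i-u_i)u_i^2+\sum(v_i-u_i)^2(v_i+2u_i).$$
The first sum on the right is nonnegative by summation by parts. The second is positive unless $v=u$. So \eqref{equalcubes} gives $v=u$ almost surely.
\end{proof}

For an arbitrary $\la\in\La_N$ consider the module
$$T=U_N^{\la^+}\otimes(U_N^{\la^-})^*,\qquad\text{and put}\quad D=[T:U_N^\la]\dim U_N^\la.$$
Every weight $\xi$ of $T$ satisfies $\xi_1+\cdots+\xi_p\le|\la^+|$ for $0\le p\le N$. Let $T_p$ be the sum of the weight spaces for which equality holds.

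\begin{lem}\label{top}
Every composition factor of $T$ that has a weight in common with some $T_p$ is isomorphic to $U_N^\la$. Consequently $D\ge\dim T_p$ for all $p$, and $D$ is at least the total dimension of the $\gl(N)$-constituents $V_N^\sigma$ of $T$ with $|\sigma^+|=|\la^+|$.
\end{lem}

\begin{proof}
We have $T_p=A\otimes B^*$. Here $A\subset U_N^{\la^+}$ is the sum of the weight spaces supported on the first $p$ coordinates, and $B\subset U_N^{\la^-}$ is the sum of those supported on the last $N-p$. Suppose $T_p\ne0$. Comparing characters, we see that $A\cong U_p^{\la^+}$ and $B\cong U_{N-p}^{\la^-}$. So $T_p$ is isotypic over $q(p)$ and over $q(N-p)$.

If a composition factor $U_N^\mu$ has a weight of $T_p$, then its highest weight also satisfies $\mu_1+\cdots+\mu_p=|\la^+|$. A highest weight vector of $U_N^\mu$ then lies in a subquotient of the $q(p)\oplus q(N-p)$-module $T_p$, and it is a highest weight vector for both summands. This determines the first $p$ and the last $N-p$ coordinates of $\mu$, and gives $\mu=\la$. For the last assertion, note that $\sigma$ is a weight of $T_p$ with $p=l(\sigma^+)$.
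\end{proof}

\begin{prop}\label{mixed}
If $\om(\la)\to\om$, then $K^N_n(\la,\cdot)\to M_n^\om$ for every $n$.
\end{prop}

\begin{proof}
Let $V_N^\ka$ and $V_N^\nu$ be independent random constituents of $U_N^{\la^+}$ and $U_N^{\la^-}$. By Proposition~\ref{poly}, $l(\ka)/N$ and $l(\nu)/N$ converge in probability to $\beta_1^+$ and $\beta_1^-$, which are less than $1/2$ by \eqref{embed}. So there is $b>0$ such that $l(\ka)+l(\nu)\le(1-b)N$ with probability tending to $1$.

On this event $V_N^\ka\otimes(V_N^\nu)^*$ contains $V_N^\sigma$ with $\sigma^+=\ka$ and $\sigma^-=\nu$. For $i\le l(\ka)$ and $j\le l(\nu)$ put $d_{ij}=N+1-i-j\ge bN$. Weyl's dimension formula gives
$$\frac{\dim V_N^\sigma}{\dim V_N^\ka\dim V_N^\nu}=\prod_{i,j}\Big(1+\frac{\ka_i\nu_j}{d_{ij}(d_{ij}+\ka_i+\nu_j)}\Big)^{-1}\ge\exp\Big(-\frac{|\la^+||\la^-|}{b^2N^2}\Big).$$
By Lemma~\ref{top} there is $r>0$ such that $D\ge r\dim T$ for large $N$. Hence
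$$K^N_n(\la,\cdot)\le r^{-1}M_n^T\qquad(n\le N).$$
By Proposition~\ref{poly} and the continuity of the tensor product, $M_n^T\to M_n^\om$. Thus the measures $K^N_n(\la,\cdot)$ are tight for each $n$. Any simultaneous limit along a subsequence is a coherent system bounded by $r^{-1}M^\om$, and it equals $M^\om$ by Lemma~\ref{rigid}.
\end{proof}

We turn to the converse. The difficulty is that $U_N^\la$ can have $\gl(N)$-constituents $V_N^\sigma$ with $\|\sigma\|$ much smaller than $\|\la\|$. We must show that they take up little of its dimension. For a strict partition $\pi$ and a partition $\tau$ put
$$s_\tau^\perp Q_\pi=\sum_\ka g_{\pi\ka}s_{\ka/\tau}=\sum_\mu g_{\mu\tau}Q_{\pi/\mu}.$$
Both sums are the coefficient of $s_\tau(y)$ in $Q_\pi(x,y)$.

\begin{lem}\label{estimate}
Fix $C\ge1$ and a sequence $1\le l_N=o(N)$, and put $n=\lfloor N/4\rfloor$. There are $B,\ep>0$ such that for large $N$, and for all strict $\pi$ with $\pi_1\le(C+1)N$ and $l(\pi)\le l_N$,
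$$\sum_{|\tau|\ge|\pi|-CN}(s_\tau^\perp Q_\pi)(1^N)\le e^{BN-\ep|\pi|}Q_\pi(1^{2n}).$$
\end{lem}

\begin{proof}
Put $g_\mu=\sum_\tau g_{\mu\tau}$. The left-hand side is $\sum_\mu Q_{\pi/\mu}(1^N)g_\mu$, summed over strict $\mu\subset\pi$ with $|\pi/\mu|\le CN$. On the other hand $Q_\pi(1^{2n})=\sum_\mu Q_{\pi/\mu}(1^n)Q_\mu(1^n)$. Since $Q_{\pi/\mu}$ is a nonnegative combination of $Q$-functions, it suffices to prove, uniformly for large $N$, that
\begin{align}
Q_\nu(1^N)&\le e^{O(N)}Q_\nu(1^n)&&\text{for strict $\nu$ with }|\nu|\le CN,\label{est1}\\
g_\mu&\le e^{-\ep|\mu|}Q_\mu(1^n)&&\text{for strict }\mu\subset\pi.\label{est2}
\end{align}

Let $k=|\nu|$, and let $f^\ka$ be the number of standard tableaux of shape $\ka$. Left-justifying a standard shifted tableau gives a standard tableau. Comparing coefficients of $x_1\cdots x_k$, we get $\sum_\ka g_{\nu\ka}f^\ka\le2^kf^\nu$. The hook-content formula now yields
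$$Q_\nu(1^N)\le\frac{2^kf^\nu(N+k)^k}{k!},\qquad Q_\nu(1^n)\ge s_\nu(1^n)\ge\frac{f^\nu(n-l(\nu))^k}{k!}.$$
As $k\le CN$ and $l(\nu)\le\sqrt{2CN}$, this proves \eqref{est1}.

Now let $k=|\mu|$ and $l=l(\mu)$. The coefficient of $y^\mu$ in \eqref{cauchy} shows that $\prod_iQ_{(\mu_i)}-Q_\mu$ is Schur positive, and $Q_{(r)}=\sum_ih_ie_{r-i}$. By the Pieri rules, $g_\mu$ is at most the number of ways to build a diagram with $k$ boxes by adding alternately $l$ horizontal and $l$ vertical strips. Such a diagram lies in the union of the first $l$ rows and the first $l$ columns. Record how many boxes are added at each step to each of these rows, and to each of these columns below row $l$. These $4l^2$ nonnegative integers have sum $k$ and determine the construction. Hence, for any $\ep>0$,
\begin{equation}\label{est3}
g_\mu\le e^{\ep k}(1-e^{-\ep})^{-4l^2}.
\end{equation}
The hook length of the box $(i,j)$ of $\mu$ is at most $\mu_i-j+1+l$, so
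$$Q_\mu(1^n)\ge s_\mu(1^n)\ge\prod_{(i,j)\in\mu}\Big(1+\frac{n-2l}{l+j}\Big).$$
For large $N$ every factor is at least $1+1/(5C+10)$, and we define $\ep$ by setting this number equal to $e^{2\ep}$. Since $\mu$ is strict, at least $l^2/2$ of its boxes have $j\le l$. Their factors are at least $N/(10\,l_N)$, which tends to infinity. So for large $N$
$$Q_\mu(1^n)\ge e^{2\ep k}(1-e^{-\ep})^{-4l^2}.$$
Together with \eqref{est3} this gives \eqref{est2}.
\end{proof}

\begin{prop}\label{tight}
Suppose there are $R,r>0$ such that, for every $N$, a random weight $\xi$ of $U_N^\la$ satisfies $|\xi_1|\le R$ with probability at least $2r$. Then $\|\la\|=O(N)$.
\end{prop}

\begin{proof}
By Theorem~\ref{classical}(3) there is $C\ge1$ such that, for large $N$ and $\|\sigma\|>CN$, a random weight of $V_N^\sigma$ satisfies $|\xi_1|\le R$ with probability at most $r$. Call $V_N^\sigma$ {\em small} if $\|\sigma\|\le CN$. Then the small constituents of $U_N^\la$ have total dimension at least $r\dim U_N^\la$.

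We first check that $\la^\pm$ satisfy the hypotheses of Lemma~\ref{estimate}. Fix a small constituent $V_N^\ka$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, the $\gl(N)$-module $U_N^\la$ is a quotient of $\bigwedge(\gl(N))\otimes V_N^\ka$. Comparing weights, we get $\la_1^\pm\le(C+1)N$.

Put $\rho=(N-1,\ldots,1,0)$. Since $s_\rho=\prod_{i<j}(x_i+x_j)$, the module $\bigwedge(\gl(N))$ is a sum of $2^N$ copies of $V_N^\rho\otimes(V_N^\rho)^*$. Also $V_N^\rho\otimes V_N^\sigma$ has at most $\dim V_N^\sigma$ irreducible summands. So the multiplicity of $V_N^\sigma$ in $U_N^\la$ is at most $2^N\dim V_N^\sigma\dim V_N^\ka$. There are at most $(2CN+1)^N$ small modules, each of dimension at most $N^{CN}$. Hence $\dim U_N^\la\le e^{O(N\log N)}$. On the other hand, as $\la^\pm$ is strict, Weyl's formula gives
$$\dim U_N^\la\ge\dim V_N^\la\ge2^{l(l-1)/2}\qquad\text{for }l=l(\la^\pm).$$
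Therefore $l(\la^\pm)=O(\sqrt{N\log N})=o(N)$.

Next we bound the small part of $T$. Let $V=\C^N$ and $V^{h,k}=V^{\otimes h}\otimes V^{*\otimes k}$, where $h=|\la^+|$ and $k=|\la^-|$. A constituent $V_N^\sigma$ of $V^{h,k}$ has $|\sigma^+|=h-j$ and $|\sigma^-|=k-j$ for some $j\ge0$, and it is then a summand of $V^{h-j,k-j}$. By the first fundamental theorem of invariant theory, every equivariant map $V^{h-j,k-j}\to V^{h,k}$ is a combination of maps that insert at least $j$ copies of the invariant of $V\otimes V^*$. So the constituents with this value of $j$ lie in the image of the natural map
$$\operatorname{Ind}_{S_{h-j}\times S_j\times S_{k-j}}^{S_h\times S_k}V^{h-j,k-j}\longrightarrow V^{h,k},$$
where $S_j$ is embedded diagonally and acts trivially. Take the multiplicity spaces of the Specht modules of two partitions $\mu\vdash h$ and $\nu\vdash k$. We find that the constituents of $V_N^\mu\otimes(V_N^\nu)^*$ with this value of $j$ have total dimension at most
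$$\sum_{|\tau|=j}s_{\mu/\tau}(1^N)\,s_{\nu/\tau}(1^N).$$

Write $\ch T=c_0\,Q_{\la^+}(x)Q_{\la^-}(x^{-1})$, and let $D_0$ be the total dimension of the small constituents of $T$. For these $j\ge|\la^\pm|-CN$. With $n=\lfloor N/4\rfloor$, Lemma~\ref{estimate} gives
\begin{align*}
D_0&\le c_0\prod_\pm\ \sum_{|\tau|\ge|\la^\pm|-CN}(s_\tau^\perp Q_{\la^\pm})(1^N)\\
&\le c_0\,e^{2BN-\ep\|\la\|}Q_{\la^+}(1^{2n})Q_{\la^-}(1^{2n}).
\end{align*}
By Lemma~\ref{top} and the inequality $N-2n\ge2n$ we also have
$$D_0\ge rD\ge r\dim T_{2n}\ge rc_0\,Q_{\la^+}(1^{2n})Q_{\la^-}(1^{2n}).$$
The last product is positive for large $N$, since $l(\la^\pm)=o(N)$. Hence $\ep\|\la\|\le2BN-\log r$.
\end{proof}

\begin{thm}\label{thmVK}
For a sequence $\la=\la(N)\in\La_N$ the following are equivalent.
\begin{enumerate}
\item The points $\om(\la)$ converge to some $\om\in\Om$.
\item For every $n$ the measures $K^N_n(\la,\cdot)$ converge to a probability measure.
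\item The normalized characters $\chi^\la$ converge uniformly on every $\T^n$.
\item The functions $\chi^\la(x)$ of one variable converge pointwise on $\T$ to a continuous function.
\end{enumerate}
In this case the limits in {\rm(2)} and {\rm(3)} are $M_n^\om$ and $\prod_j\Phi_\om(x_j)$.
\end{thm}

\begin{proof}
Proposition~\ref{mixed} shows that (1) implies (2), with the stated limit. Normalized characters are bounded by $1$ on $\T^n$, so (2) implies (3), and (3) clearly implies (4). Assume (4). By L\'evy's continuity theorem the laws of $\xi_1$ are tight. By Proposition~\ref{tight} the points $\om(\la)$ then stay in a compact subset of $\Om$. For any limit point $\om$, the function $\Phi_\om$ is the limit in (4), by what we have already proved. As $\Phi_\om$ determines $\om$, there is only one limit point.
\end{proof}

For polynomial modules, Theorem~\ref{thmVK} describes all limits of the normalized Schur $Q$-functions $Q_\la(x_1,\ldots,x_n,1^{N-n})/Q_\la(1^N)$.

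\begin{thm}\label{thmEV}
The map $P\mapsto M=\int M^\om dP(\om)$ is a bijection from the probability measures on $\Om$ to the coherent systems, and $M$ is determined by its character. The measure $P$ is the weak limit of the law of $\om(\la)$ under $M_N$. In particular the extreme coherent systems are the Howe systems, and the extreme characters of $q(\infty)$ are the functions $\prod_j\Phi_\om(x_j)$, $\om\in\Om$.
\end{thm}

\begin{proof}
Let $M$ be coherent. There is a Markov chain $(\la(N))_{N\ge1}$ with marginals $M_N$ and backward transition probabilities $K^N_n$. Then
$$K^N_n(\la(N),\mu)=\operatorname{Prob}\big(\la(n)=\mu\mid\la(N),\la(N+1),\ldots\big).$$
By the reverse martingale theorem this converges almost surely to the conditional probability given the tail $\sigma$-algebra. The latter is almost surely a probability measure in $\mu$. By Theorem~\ref{thmVK}, $\om(\la(N))$ converges almost surely to a random point $\om$, and the conditional probability is $M_n^\om(\mu)$. Taking expectations, we get $M=\int M^\om dP$, where $P$ is the law of $\om$.

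For any such representation $\chi_M=\int\chi_{\theta(\om)}dP$. So $\chi_M$ determines $P$ by Theorem~\ref{classical}(1), and hence it determines $M$. The bijection is affine, which gives the last assertion.
\end{proof}

Combining this with Theorem~\ref{classical}(1) and Lemma~\ref{cancellation}, we see that positivity for the even part and the cancellation property already force positivity for $q(n)$.

\begin{cor}
A character of $U(\infty)$ is a character of $q(\infty)$ if and only if it has the cancellation property.
\end{cor}

We also obtain the counterpart of the Uniform Approximation Theorem of Borodin and Olshanski \cite{BO}.

\begin{cor}\label{uniform}
For every $\mu\in\La_n$ the function $\om\mapsto M_n^\om(\mu)$ vanishes at infinity, and
$$\lim_{N\to\infty}\ \sup_{\la\in\La_N}\left|\frac{[\,U_N^\la|_{q(n)}:U_n^\mu\,]}{\dim U_N^\la}-\frac{M_n^{\om(\la)}(\mu)}{\dim U_n^\mu}\right|=0.$$
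\end{cor}

\begin{proof}
Every weight of $U_n^\mu$ has $|\xi_1|\le\|\mu\|$. So $M_n^\om(\mu)$ is bounded by a fixed finite sum of Fourier coefficients of $\Phi_\om$, and the first claim follows from Theorem~\ref{classical}(3). In the same way Proposition~\ref{tight} shows that $K^N_n(\la,\mu)\to0$ whenever $\|\la\|/N\to\infty$. Any sequence $\la(N)$ has a subsequence along which either this happens or $\om(\la)$ converges. In the first case both terms tend to $0$. In the second they have the same limit, by Propositions~\ref{exist} and~\ref{mixed}.
\end{proof}

Finally, let $\om\cup\om'$ be the point obtained from $\om$ and $\om'$ by merging their sequences $u^\pm$ and adding their numbers $\delta^\pm$.

\begin{cor}
Let $\la,\mu\in\La_N$ be sequences with $\om(\la)\to\om$ and $\om(\mu)\to\om'$. Choose a composition factor $U_N^\nu$ of $U_N^\la\otimes U_N^\mu$ with probability proportional to its dimension. Then $\om(\nu)\to\om\cup\om'$ in probability.
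\end{cor}

\begin{proof}
For $W=U_N^\la\otimes U_N^\mu$ we have $M_n^W\to(M^\om\otimes M^{\om'})_n$. The system $M^\om\otimes M^{\om'}$ equals $M^{\om\cup\om'}$, since the two have the same character. Let $P$ be a vague limit point of the laws of $\om(\nu)$. By Corollary~\ref{uniform}, $\int M^\zeta dP(\zeta)=M^{\om\cup\om'}$. Thus $P$ has total mass $1$, and by Theorem~\ref{thmEV} it is the point mass at $\om\cup\om'$.
\end{proof}

\end{document}
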